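\documentclass[final,1p]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Dout}{D^{\mathrm{out}}}
\newcommand{\Din}{D^{\mathrm{in}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{Dimensions of all primitive, projective and antiprimitive BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Ding and Li computed the dimensions of BCH codes of lengths $q^m-1$, $(q^m-1)/(q-1)$ and $q^m+1$ when the defining set lies in a short interval around $0$. Later work enlarged this interval. In this paper, all restrictions on the defining set are removed. For $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$, and for $n=q^m+1$, we give a formula for the dimension that is valid for every $q$, every $m$, every designed distance and every starting exponent. It is expressed through power sums of explicit determinants of order at most two, whose entries are read from the $q$-adic digits of the endpoints of the defining set. For narrow-sense primitive codes it reduces to a recurrence of Berlekamp. More generally, determinants of order at most $2N$ give the dimension of every BCH code of length $(q^m\pm1)/N$. We also obtain an exact relation between the dimensions of antiprimitive and reversible primitive BCH codes.
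\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $q$ be a prime power, let $n\ge2$ be coprime to $q$, and let $\zeta$ be a primitive $n$-th root of unity in an extension of $\mathrm{GF}(q)$. For integers $b$ and $\delta$ with $2\le\delta\le n$, the \emph{BCH code} $\C_{(q,n,\delta,b)}$ is the cyclic code of length $n$ over $\mathrm{GF}(q)$ generated by the least common multiple of the minimal polynomials of $\zeta^b,\ldots,\zeta^{b+\delta-2}$. We call
$$I=\{b,b+1,\ldots,b+\delta-2\}\bmod n\subset\Z_n$$
its \emph{defining set} and $\delta$ its \emph{designed distance}. The code is \emph{narrow-sense} if $b=1$. It is \emph{primitive}, \emph{projective} or \emph{antiprimitive} if $n=q^m-1$, $n=(q^m-1)/(q-1)$ or $n=q^m+1$, respectively.

The study of the dimensions of these codes goes back to Mann \cite{Mann}. Liu, Ding and Li \cite{LDL}, building on \cite{AKS,LiDingLi}, considered all three lengths. They treated narrow-sense primitive codes with $\delta\le q^{\lceil m/2\rceil+1}$, some primitive codes with $b\neq1$, projective codes with odd $m$ and special $\delta\le q^{(m+1)/2}+1$, and antiprimitive codes with $\delta\le q^{\lceil m/2\rceil}$. They listed the remaining cases, and the length $(q^m+1)/(q+1)$, as open.

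For $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$, the range was extended in \cite{ZSK} and then by Zheng, Sze and Huang \cite{ZSH1,ZSH2}. The latter authors reached $\delta\le(q^{\lfloor(2m-1)/3\rfloor+1}-1)/\lambda+1$ for $b=1$ and also handled certain codes with $b\ne1$. Special larger values of $\delta$ appear in \cite{Sun,ZZWY} and in the papers tabulated in \cite{ZSH2}. For $n=q^m+1$, further ranges of small $\delta$, and values of $\delta$ near the largest coset leaders, were treated in \cite{LLFLR,LLGS,ZSWH}. Some codes of length $(q^m+1)/(q+1)$ were studied in \cite{FL}.

One family has long had a complete solution. Berlekamp \cite{Ber} obtained the dimension of every \emph{narrow-sense primitive} BCH code from a linear recurrence determined by the digits of $\delta$. We make no claim of novelty for that family. We also note that Kopparty, Kumar and Saks \cite{KKS} used automata to index necklaces in polynomial time, and applied this to primitive BCH codes. To our knowledge, no formula for all $\delta$ was available for projective or antiprimitive codes, even with $b=1$, or for primitive codes with general $b$.

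In this paper, we determine the dimension of $\C_{(q,n,\delta,b)}$ for \emph{all} $q$, $m$, $\delta$ and $b$ in each of the following cases:
\begin{enumerate}
\item $n=q^m-1$ (Theorem \ref{thm-prim});
\item $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$ (Theorems \ref{thm-proj} and \ref{thm-projns});
\item $n=q^m+1$ (Theorems \ref{thm-antins} and \ref{thm-anti});
\item $n=(q^m\pm1)/N$ for any divisor $N$, with determinants whose order depends on $N$ but is bounded independently of $m$ (Theorem \ref{thm-general}).
\end{enumerate}

We do not classify coset leaders. Instead, we write the dimension as the trace of a transfer operator, and show that this operator differs from a nilpotent one by an operator of small rank. This idea comes from the kneading theory of Milnor and Thurston \cite{MT}. Versions of that theory with weights and with holes are given in \cite{BR,RT,RSR}, and operator-theoretic treatments in \cite{AHSR,Rugh}. Lemma \ref{lem-det} below is a finite analogue of their determinant identities. We prove it directly, in a form that needs no correction at endpoints, and use no result from those papers.

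\section{General formulas for the dimension}

Since the zeros of $\C_{(q,n,\delta,b)}$ are the conjugates of the elements $\zeta^i$ with $i\in I$, we have
\begin{equation}\label{eq-dim}
\dim(\C_{(q,n,\delta,b)})=\left|\{a\in\Z_n: q^ja\notin I\text{ for all }j\ge0\}\right|.
\end{equation}

Fix $m\ge1$, and put $Q=q^m$ and $X=\{0,1,\ldots,Q-1\}$. All intervals are intervals of integers. We write $\chi(\mathcal P)=1$ if the statement $\mathcal P$ is true and $\chi(\mathcal P)=0$ otherwise. For $x\in X$, define
$$x=\sum_{j=1}^m d_j(x)q^{m-j},\qquad \sigma_j(x)=d_1(x)+\cdots+d_j(x),\qquad x^{(j)}=q^jx\bmod Q,$$
where $0\le d_j(x)<q$. We identify $x$ with the word $d_1(x)\cdots d_m(x)$. Note that $x^{(j)}$ is reduced modulo $Q$, not modulo $n$. Thus $x^{(m)}=0$, and $d_1(x^{(j-1)})=d_j(x)$. For an indeterminate $t$, put $[d]_t=1+t+\cdots+t^{d-1}$, with $[0]_t=0$.

For a polynomial $F(z)$ with $F(0)=1$, let
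$$P_m(F)=-m\,[z^m]\log F(z),$$
where $[z^m]$ extracts the coefficient of $z^m$. This is the $m$-th power sum of the reciprocal roots of $F$. Hence $P_m(FG)=P_m(F)+P_m(G)$, and $P_m(\det(1-zL))=\tr(L^m)$ for any matrix $L$. If $F=1-\sum_ja_jz^j$, then Newton's identities read
\begin{equation}\label{eq-newton}
P_k(F)=ka_k+\sum_{j=1}^{k-1}a_jP_{k-j}(F)\qquad(k\ge1).
\end{equation}
Expanding the logarithm gives two closed forms. If $F=1-\sum_ia_iz^{\ell_i}$, where the $\ell_i\ge1$ need not be distinct, then
\begin{equation}\label{eq-waring}
P_m(F)=\sum_{r_i\ge0,\ \sum_i\ell_ir_i=m}\frac{m\,(\sum_ir_i-1)!}{\prod_ir_i!}\prod_ia_i^{r_i}.
\end{equation}
If $F=1-qz+E(z)$, where $z^e$ divides $E$ and $e\ge1$, then
\begin{equation}\label{eq-short}
P_m(F)=q^m+m\sum_{r=1}^{\lfloor m/e\rfloor}\frac{(-1)^r}{r}\,[z^m]\left(\frac{E(z)}{1-qz}\right)^r.
\end{equation}

\subsection{Auxiliary results about a transfer operator}

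Let $U$ be a proper subset of $X$. Define
$$W_U(t)=\sum_x t^{\sigma_m(x)},$$
where $x$ runs over the words all of whose cyclic shifts lie in $U$. We call $U$ \emph{symmetric} if it is invariant under $x\mapsto\bar x=Q-1-x$, the map that replaces each digit $d$ by $\bar d=q-1-d$. For symmetric $U$, define
$$\widetilde W_U=\left|\{a\in[1,Q]:(q^ja\bmod(Q+1))-1\in U\text{ for all }j\ge0\}\right|.$$

Let $V$ be the space of functions from $X$ to $\mathbb Q(t)$, or to $\mathbb Q$ when we set $t=1$. Define two operators on $V$ by
$$(Lf)(y)=\chi(y\in U)\sum_{d=0}^{q-1}t^df\big(dq^{m-1}+\lfloor y/q\rfloor\big),\qquad (Rf)(y)=f(\bar y).$$

\begin{lemma}\label{lem-trace}
We have $\tr(L^m)=W_U(t)$. If $U$ is symmetric and $t=1$, then $LR=RL$ and $\tr(L^mR)=\widetilde W_U$.
\end{lemma}

\begin{proof}
The word $dq^{m-1}+\lfloor y/q\rfloor$ is obtained from $y$ by deleting its last digit and prefixing $d$. Let $x=d_1\cdots d_m$ and $y=e_1\cdots e_m$. The coefficient of $f(x)$ in $(L^mf)(y)$ is therefore
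$$t^{\sigma_m(x)}\,\chi\big(d_{j+1}\cdots d_me_1\cdots e_j\in U\text{ for }1\le j\le m\big).$$
Taking $y=x$ and summing over $x$ proves the first assertion.

Now let $U$ be symmetric and $t=1$. Complementing digits commutes with deleting and prefixing them, so $LR=RL$. The trace of $L^mR$ is the sum of the coefficients above with $y=\bar x$. Hence it counts the $x$ for which
$$x_j=d_{j+1}\cdots d_m\bar d_1\cdots\bar d_j\in U\qquad(1\le j\le m).$$
Writing $x=d_1q^{m-1}+r$, we have
$$q(x+1)=d_1Q+qr+q\equiv qr+(q-1-d_1)+1=x_1+1\pmod{Q+1}.$$
By iteration, $x_j+1\equiv q^j(x+1)\pmod{Q+1}$. Finally, $q^m\equiv-1\pmod{Q+1}$, and $U+1$ is invariant under $a\mapsto Q+1-a$. So the conditions for $1\le j\le m$ are equivalent to the conditions for all $j\ge0$ in the definition of $\widetilde W_U$, with $a=x+1$.
\end{proof}

An integer $x\in[1,Q-1]$ is called \emph{inner} if both $x-1$ and $x$ lie in $U$. It is called a \emph{boundary point} if exactly one of them does. The integer $0$ is neither. Let $B$ be the set of boundary points. For $p\in B$, put
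$$(p^*,\varepsilon_p)=\begin{cases}(p-1,\,1),&\text{if }p-1\in U;\\(p,\,-1),&\text{if }p\in U.\end{cases}$$
For $c\in B$, let $s(c)$ be the least $j\ge1$ such that $c^{(j)}$ is not inner. Since $c^{(m)}=0$, we have $s(c)\le m$.

Choose a function $\mu:X\to\mathbb Q$ that vanishes on $U$ and satisfies $\sum_y\mu(y)=1$. Put
$$\theta(x)=\sum_{y<x}\mu(y),\qquad K_x(y)=\chi(y<x)-\theta(x),\qquad V_0=\Big\{f\in V:\sum_y\mu(y)f(y)=0\Big\}.$$
The functions $K_1,\ldots,K_{Q-1}$ form a basis of $V_0$, and every $f\in V_0$ satisfies
\begin{equation}\label{eq-basis}
f=\sum_{x=1}^{Q-1}\big(f(x-1)-f(x)\big)K_x.
\end{equation}
Indeed, both sides lie in $V_0$ and have the same successive differences, and $\dim V_0=Q-1$. Every function $Lf$ vanishes outside $U$, so $LV\subseteq V_0$. The traces in Lemma \ref{lem-trace} may therefore be computed on $V_0$.

\begin{lemma}\label{lem-det}
We have $\det(1-zL|_{V_0})=\det(A_{p,c})_{p,c\in B}$, where
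\begin{equation}\label{eq-A}
A_{p,c}=\chi(p=c)-\varepsilon_p\sum_{j=1}^{s(c)}z^jt^{\sigma_{j-1}(c)}\Big(\big[d_j(c)+\chi(p^*<c^{(j)})\big]_t-\theta(c^{(j-1)})[q]_t\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in[1,Q-1]$. The inequality $dq^{m-1}+\lfloor y/q\rfloor<x$ holds if and only if either $d<d_1(x)$, or $d=d_1(x)$ and $y<x^{(1)}$. Hence $(LK_x)(y)=\chi(y\in U)g_x(y)$, where
$$g_x(y)=\big[d_1(x)+\chi(y<x^{(1)})\big]_t-\theta(x)[q]_t.$$
Consider the difference $(LK_x)(p-1)-(LK_x)(p)$. If $p$ is inner, it equals $t^{d_1(x)}\chi(p=x^{(1)})$. If $p\in B$, it equals $\varepsilon_pg_x(p^*)$. Otherwise it is $0$. By \eqref{eq-basis}, we have $L=S+M$ on $V_0$, where
$$SK_x=\begin{cases}t^{d_1(x)}K_{x^{(1)}},&\text{if }x^{(1)}\text{ is inner};\\0,&\text{otherwise},\end{cases}\qquad MK_x=\sum_{p\in B}\varepsilon_pg_x(p^*)K_p.$$
Since $x^{(m)}=0$, we have $S^m=0$. Thus $\det(1-zS)=1$, and
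\begin{equation}\label{eq-factor}
1-zL=\Phi\,(1-zS),\qquad\text{where }\Phi=1-\sum_{j=1}^mz^jMS^{j-1}.
\end{equation}
The image of $\Phi-1$ lies in the span $V_B$ of the $K_p$ with $p\in B$. Consequently $\det(1-zL|_{V_0})=\det(\Phi|_{V_B})$.

For $c\in B$, the vector $S^{j-1}K_c$ equals $t^{\sigma_{j-1}(c)}K_{c^{(j-1)}}$ if $1\le j\le s(c)$, and is zero if $j>s(c)$. It follows that $\Phi K_c=\sum_{p\in B}A_{p,c}K_p$.
\end{proof}

Taking $\mu$ concentrated at one point in Lemmas \ref{lem-trace} and \ref{lem-det} gives our first counting formula. An empty determinant is understood to be $1$.

\begin{proposition}\label{prop-cyc}
Fix $y_0\in X\setminus U$, and let $A$ be the matrix \eqref{eq-A} with $\theta(x)=\chi(x>y_0)$. Then $W_U(t)=P_m(\det A)$.
\end{proposition}

For symmetric sets, the determinant splits into two factors. Put
$$\kappa_y(x)=\chi(x>y)+\chi(x\ge Q-y).$$

\begin{proposition}\label{prop-sym}
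Let $U$ be symmetric, and fix $y_0\in X\setminus U$. For $p,c\in B'=\{p\in B:p<Q/2\}$, define
\begin{align*}
A^+_{p,c}&=\chi(p=c)-\varepsilon_p\sum_{j=1}^{s(c)}z^j\Big(2d_j(c)+\kappa_{p^*}(c^{(j)})-q\,\kappa_{y_0}(c^{(j-1)})\Big),\\
A^-_{p,c}&=\chi(p=c)-\varepsilon_p\sum_{j=1}^{s(c)}z^j\,\chi\big(p^*<c^{(j)}<Q-p^*\big).
\end{align*}
Then
$$\widetilde W_U=P_m(\det A^+)-P_m(\det A^-),\qquad W_U(1)=P_m(\det A^+)+P_m(\det A^-).$$
\end{proposition}

\begin{proof}
Set $t=1$, and take $\mu(y)=\frac12(\chi(y=y_0)+\chi(y=\bar y_0))$. Then $2\theta=\kappa_{y_0}$ and $\theta(Q-x)=1-\theta(x)$, so $RK_x=-K_{Q-x}$.

The set of inner points is invariant under $x\mapsto Q-x$. Moreover, $(Q-x)^{(1)}=Q-x^{(1)}$ unless both $(Q-x)^{(1)}$ and $x^{(1)}$ are $0$. Hence $R$ commutes with $S$. It also commutes with $L$, and therefore with $M$ and $\Phi$.

Let $V_0^\pm$ be the eigenspace of $R$ in $V_0$ for the eigenvalue $\pm1$. Applying \eqref{eq-factor} on each eigenspace gives
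$$\det(1-zL|_{V_0^\pm})=\det(\Phi|_{V_B\cap V_0^\pm}).$$
The set $B$ is invariant under $p\mapsto Q-p$. It does not contain $Q/2$, because for even $Q$ the words $Q/2-1$ and $Q/2$ are complements of each other. So the vectors $K_c\mp K_{Q-c}=(1\pm R)K_c$, $c\in B'$, form a basis of $V_B\cap V_0^\pm$. In this basis,
$$\Phi(1\pm R)K_c=(1\pm R)\sum_{p\in B}A_{p,c}K_p=\sum_{p\in B'}(A_{p,c}\mp A_{Q-p,c})(K_p\mp K_{Q-p}).$$
We have $\varepsilon_{Q-p}=-\varepsilon_p$ and $(Q-p)^*=Q-1-p^*$, and $p^*<Q-p^*$ for $p\in B'$. Substituting these into \eqref{eq-A} gives $A_{p,c}\mp A_{Q-p,c}=A^\pm_{p,c}$.

Thus the trace of $L^m$ on $V_0^\pm$ is $P_m(\det A^\pm)$. The sum of these two traces is $\tr(L^m)$, and their difference is $\tr(L^mR)$. Now apply Lemma \ref{lem-trace}.
\end{proof}

\subsection{BCH codes of length $(q^m\pm1)/N$}

\begin{theorem}\label{thm-general}
Let $b$ be any integer, and let $2\le\delta\le n$.

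1) Suppose that $nN=q^m-1$. Let $U=\{x\in X:x\bmod n\notin I\}$. Then the matrix $A$ of Proposition \ref{prop-cyc} has order $2N$, and
$$\dim(\C_{(q,n,\delta,b)})=\frac{P_m(\det A|_{t=1})-\chi(0\notin I)}{N}.$$

2) Suppose that $nN=q^m+1$, and exclude the trivial case $N=1$, $I=\{0\}$. Let $U=\{x\in X:(x+1)\bmod n\notin I\cup(-I)\}$. Then the matrices $A^\pm$ of Proposition \ref{prop-sym} have order at most $2N$, and
$$\dim(\C_{(q,n,\delta,b)})=\frac{P_m(\det A^+)-P_m(\det A^-)+\chi(0\notin I)}{N}.$$
\end{theorem}

\begin{proof}
Denote the dimension by $k$. In both cases $U\ne X$.

1) The cyclic shifts of $x$ are congruent to the numbers $q^jx$ modulo $Q-1$, and hence modulo $n$. The set $X$ contains $N$ representatives of each residue modulo $n$, and one more representative of $0$. By \eqref{eq-dim}, $W_U(1)=Nk+\chi(0\notin I)$. The boundary points are the elements of $[1,Q-1]$ congruent to $b$ or $b+\delta-1$ modulo $n$, so $|B|=2N$. Now apply Proposition \ref{prop-cyc}.

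2) The set $U$ is symmetric, since $\bar x+1\equiv-(x+1)\pmod n$. As $q^m\equiv-1\pmod n$, we may replace $I$ by $I\cup(-I)$ in \eqref{eq-dim}. The interval $[1,Q]$ contains $N$ representatives of each nonzero residue modulo $n$, and $N-1$ representatives of $0$. Hence $\widetilde W_U=Nk-\chi(0\notin I)$. The boundary points lie in at most four residue classes modulo $n$, so $|B'|\le2N$. Now apply Proposition \ref{prop-sym}.
\end{proof}

Taking $N=q+1$ and $m$ odd in part 2) gives the dimension of every BCH code of length $(q^m+1)/(q+1)$.

\section{The primitive case $n=q^m-1$}

We first specialize the determinant to intervals and their complements. The variable $t$ is kept for use in the next section.

\subsection{Auxiliary results about intervals}

Let $0<u<v<Q$. For $c\in\{u,v\}$, let $s(c)$ be the least $j\ge1$ with $c^{(j)}\in\{0\}\cup[u,v]$, and let $s'(c)$ be the least $j\ge1$ with $c^{(j)}\le u$ or $c^{(j)}\ge v$. Put
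\begin{align*}
F_{y,c}&=\sum_{j=1}^{s(c)}z^jt^{\sigma_{j-1}(c)}\Big(\big[d_j(c)+\chi(y<c^{(j)})\big]_t-\chi(c^{(j-1)}>u)[q]_t\Big),\\
G_{y,c}&=\sum_{j=1}^{s'(c)}z^jt^{\sigma_{j-1}(c)}\big[d_j(c)+\chi(y<c^{(j)})\big]_t,
\end{align*}
and
\begin{align*}
\Dout_{u,v}(z,t)&=(1-F_{u-1,u})(1+F_{v,v})+F_{u-1,v}F_{v,u},\\
\Din_{u,v}(z,t)&=(1+G_{u,u})(1-G_{v-1,v})+G_{u,v}G_{v-1,u}.
\end{align*}

\begin{lemma}\label{lem-int}
1) If $U=X\setminus[u,v-1]$, then $W_U(t)=P_m(\Dout_{u,v})$.

2) If $U=[u,v-1]$, then $W_U(t)=P_m(\Din_{u,v})$.

3) Let $U=[c,Q-1]$ with $1\le c\le Q-1$, and let $s$ be the least $j\ge1$ with $c^{(j)}\le c$. Put $b_j=q-1-d_j(c)$ for $1\le j<s$, and $b_s=q-d_s(c)$. Then $W_U(t)=P_m(D_c)$, where
$$D_c(z,t)=1-\sum_{j=1}^sz^j\sum_{h=0}^{b_j-1}t^{\sigma_{j-1}(c)+q-1-h}.$$
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop-cyc} three times.

1) Take $y_0=u$. Here $B=\{u,v\}$, with $(u^*,\varepsilon_u)=(u-1,1)$ and $(v^*,\varepsilon_v)=(v,-1)$. The inner points are the elements of $X$ outside $\{0\}\cup[u,v]$. Hence $\det A=\Dout_{u,v}$.

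2) Take $y_0=Q-1$, so that $\theta$ vanishes on $X$. Here $B=\{u,v\}$, with $(u^*,\varepsilon_u)=(u,-1)$ and $(v^*,\varepsilon_v)=(v-1,1)$. The inner points are the $x$ with $u<x<v$. Hence $\det A=\Din_{u,v}$.

3) Take $y_0=0$. Here $B=\{c\}$ and $(c^*,\varepsilon_c)=(c,-1)$, and the inner points are those greater than $c$. Thus
$$A_{c,c}=1-\sum_{j=1}^sz^jt^{\sigma_{j-1}(c)}\big([q]_t-[d_j(c)+\chi(j<s)]_t\big)=D_c(z,t).\qedhere$$
\end{proof}

\subsection{Primitive BCH codes with arbitrary $b$ and $\delta$}

For any length $n$, exactly one of $I$ and $\Z_n\setminus I$ avoids $0$, and that set is an interval. In this section and the next, we denote it by $[\alpha,\beta]$, where $1\le\alpha\le\beta\le n-1$.

\begin{theorem}\label{thm-prim}
Let $n=q^m-1$. For every $b$ and every $\delta$ with $2\le\delta\le n$,
$$\dim(\C_{(q,n,\delta,b)})=\begin{cases}
P_m\big(\Dout_{\alpha,\beta+1}(z,1)\big)-1,&\text{if }0\notin I;\\[2pt]
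P_m\big(\Din_{\alpha,\beta+1}(z,1)\big),&\text{if }0\in I.
\end{cases}$$
\end{theorem}

\begin{proof}
Take $N=1$ in part 1) of Theorem \ref{thm-general}. The set $U$ is $X\setminus[\alpha,\beta]$ if $0\notin I$, and is $[\alpha,\beta]$ if $0\in I$. The determinants are given in Lemma \ref{lem-int}.
\end{proof}

\begin{example}
Consider $\C_{(2,1023,101,300)}$, for which $u=300$ and $v=400$. Repeated doubling modulo $1024$ gives
$$300\to600\to176\to352,\qquad 400\to800\to576\to128\to256\to512\to0.$$
Hence $s(u)=3$ and $s(v)=6$. At $t=1$,
$$F_{299,u}=z-z^2+z^3,\quad F_{400,u}=z-z^2,\quad F_{299,v}=F_{400,v}=-z-z^3+z^5-z^6.$$
Thus $\Dout_{u,v}=1-2z+z^2-2z^3+z^4+z^5-z^8+z^9$. By \eqref{eq-newton}, its first ten power sums are $2,2,8,14,17,32,65,118,197,357$. The dimension is $356$.
\end{example}

For $b=1$, one may use part 3) of Lemma \ref{lem-int} with $c=\delta$. The dimension is then $P_m(1-\sum_jb_jz^j)$, which is essentially Berlekamp's result \cite{Ber}. This form also explains the range reached in \cite{ZSH1}. We have
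$$(1-z)\Big(1-\sum_{j=1}^sb_jz^j\Big)=1-qz+E,\qquad E=(q-1)z^{s+1}+(1-z)\Big(\sum_{j=1}^sd_j(\delta)z^j-z^s\Big).$$
If $\delta<q^h$ with $h\le m$, then $z^{m-h+1}$ divides $E$. With $e=m-h+1$, the sum in \eqref{eq-short} has at most two terms precisely when $h\le\lfloor(2m-1)/3\rfloor+1$.

\section{The projective case $n=(q^m-1)/(q-1)$}

In this section, we allow any length $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$. The projective codes correspond to $\lambda=q-1$. The variable $t$ lets us replace the determinant of order $2\lambda$ in Theorem \ref{thm-general} by one of order two.

\subsection{An auxiliary result about digit sums}

For $g\in\Z[t]$, let $\Pi_\lambda(g)$ be the sum of the coefficients of the powers $t^i$ with $\lambda\mid i$. It depends only on $g$ modulo $t^\lambda-1$. In terms of complex roots of unity, $\Pi_\lambda(g)=\frac1\lambda\sum_{\omega^\lambda=1}g(\omega)$.

\begin{lemma}\label{lem-digit}
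The number $\Pi_\lambda(W_U)$ counts the integers $a\in[0,n]$ such that all cyclic shifts of $\lambda a$ lie in $U$. For $1\le a\le n-1$, these shifts are the integers $\lambda(q^ja\bmod n)$, $j\ge0$. The words $0$ and $\lambda n=Q-1$ are fixed by all shifts.
\end{lemma}

\begin{proof}
Since $q\equiv1\pmod\lambda$, we have $x\equiv\sigma_m(x)\pmod\lambda$. This proves the first assertion. On $[1,Q-2]$, a cyclic shift is multiplication by $q$ modulo $Q-1=\lambda n$, which proves the second. The last is clear.
\end{proof}

\subsection{Projective BCH codes with arbitrary $b$ and $\delta$}

\begin{theorem}\label{thm-proj}
Let $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$. For every $b$ and every $\delta$ with $2\le\delta\le n$,
$$\dim(\C_{(q,n,\delta,b)})=\begin{cases}
\displaystyle\frac1\lambda\sum_{\omega^\lambda=1}P_m\big(\Dout_{\lambda\alpha,\lambda\beta+1}(z,\omega)\big)-1,&\text{if }0\notin I;\\[12pt]
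\displaystyle\frac1\lambda\sum_{\omega^\lambda=1}P_m\big(\Din_{\lambda\alpha,\lambda\beta+1}(z,\omega)\big),&\text{if }0\in I.
\end{cases}$$
\end{theorem}

\begin{proof}
Note that $0<\lambda\alpha<\lambda\beta+1<Q$. If $0\notin I$, take $U=X\setminus[\lambda\alpha,\lambda\beta]$. By Lemma \ref{lem-digit}, $\Pi_\lambda(W_U)$ counts the residues in \eqref{eq-dim}, except that the zero residue is counted twice, as $a=0$ and as $a=n$. If $0\in I$, take $U=[\lambda\alpha,\lambda\beta]$. Then $\Pi_\lambda(W_U)$ counts exactly the residues in \eqref{eq-dim}. In both cases, Lemma \ref{lem-int} completes the proof.
\end{proof}

In the narrow-sense case, the dimension is a sum of positive terms, and no roots of unity are needed.

\begin{theorem}\label{thm-projns}
Let $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$, and let $2\le\delta\le n$. Define $b_1,\ldots,b_s$ from $c=\lambda\delta$ as in part 3) of Lemma \ref{lem-int}. Let $\ell_0\le\ell_1\le\cdots\le\ell_w$ be the list in which each $j\in[1,s]$ occurs $b_j$ times. Then
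$$\dim(\C_{(q,n,\delta,1)})=\sum\frac{m\,(r_0+r_1+\cdots+r_w-1)!}{r_0!\,r_1!\cdots r_w!},$$
where the sum is over all nonnegative integers $r_0,\ldots,r_w$ satisfying
$$\sum_{i=0}^w\ell_ir_i=m\qquad\text{and}\qquad\sum_{i=0}^wir_i\equiv0\pmod\lambda.$$
\end{theorem}

\begin{proof}
Take $U=[\lambda\delta,Q-1]$. In Lemma \ref{lem-digit}, the zero residue is now counted exactly once, as $a=n$. Hence the dimension is $\Pi_\lambda(W_U)=\Pi_\lambda(P_m(D_c))$.

For $1\le j\le s$ and $0\le h<b_j$, put $i=b_1+\cdots+b_{j-1}+h$. This is a bijection from the pairs $(j,h)$ onto $[0,w]$, and $\ell_i=j$. Since $d_k(c)=q-1-b_k$ for $k<s$, we have
$$\sigma_{j-1}(c)+q-1-h\equiv-i\pmod{q-1}.$$
Therefore
\begin{equation}\label{eq-Dc}
D_c(z,t)\equiv1-\sum_{i=0}^wt^{-i}z^{\ell_i}\pmod{t^\lambda-1}.
\end{equation}
Apply \eqref{eq-waring}, and keep the terms in which the exponent of $t$ is divisible by $\lambda$.
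\end{proof}

\begin{example}
Let $q=4$, $m=6$ and $\lambda=3$, so that $n=1365$. The range of \cite{ZSH2} is $\delta\le86$. Take $\delta=176$. Then $c=528$ has digits $020100$, so $s=2$ and $(b_1,b_2)=(3,2)$. The polynomial \eqref{eq-Dc} is $1-3z-2z^2$ at $t=1$, and is $1+\omega z^2$ at a primitive cube root of unity $\omega$. The sixth power sums are $2041$ and $-2$, respectively. Hence $\dim(\C_{(4,1365,176,1)})=(2041-2-2)/3=679$.
\end{example}

\section{The antiprimitive case $n=q^m+1$}

Let $n=q^m+1$ in this section. We use part 2) of Theorem \ref{thm-general} with $N=1$. For an integer $x$, the conditions $x<Q/2$ and $x<\lfloor n/2\rfloor$ are equivalent.

\subsection{Narrow-sense codes}

If $\lfloor n/2\rfloor<\delta\le n$, then $I\cup(-I)=\Z_n\setminus\{0\}$, and $\C_{(q,n,\delta,1)}$ has dimension $1$. The next theorem covers all other designed distances.

\begin{theorem}\label{thm-antins}
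Let $2\le\delta\le\lfloor n/2\rfloor$, and put $c=\delta-1$. Let $s$ be the least $j\ge1$ such that $c^{(j)}\le c$ or $c^{(j)}\ge q^m-c$. Put $\eta=1$ in the first case and $\eta=-1$ in the second. Then
$$\dim(\C_{(q,n,\delta,1)})=P_m(\Delta)+2-s\,\chi(s\mid m),$$
where
$$\Delta(z)=1-\sum_{j=1}^s\big(q-1-2d_j(c)\big)z^j-\eta z^s.$$
\end{theorem}

\begin{proof}
Here $U=[c,Q-1-c]$ with $1\le c<Q/2$. So $B'=\{c\}$ and $(c^*,\varepsilon_c)=(c,-1)$. The inner points are the $x$ with $c<x<Q-c$, and hence $s(c)=s$.

Take $y_0=0$. Then $\kappa_0(c^{(j-1)})=1$ for $1\le j\le s$. Also $\kappa_c(c^{(j)})=1$ for $1\le j<s$, while $\kappa_c(c^{(s)})=1-\eta$. Therefore
$$A^+_{c,c}=\Delta(z),\qquad A^-_{c,c}=1+z+\cdots+z^{s-1}=\frac{1-z^s}{1-z}.$$
Thus $P_m(A^-_{c,c})=s\,\chi(s\mid m)-1$. Since $0\notin I$, the formula follows from Theorem \ref{thm-general}.
\end{proof}

\begin{example}
Let $q=2$, $m=20$ and $\delta=100000$. The range of \cite{LDL} is $\delta\le1024$. The digits of $c=99999$ begin with $00011$, and $c^{(1)},\ldots,c^{(5)}$ are $199998$, $399996$, $799992$, $551408$, $54240$. So $s=5$, $\eta=1$ and $\Delta=1-z-z^2-z^3+z^4$. By \eqref{eq-newton}, $P_{20}(\Delta)=52612$. The dimension is $52612+2-5=52609$.
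\end{example}

Combining Theorem \ref{thm-antins} with \eqref{eq-short} gives closed formulas for whole families. The following one uses the convention $0^0=1$.

\begin{corollary}
Let $0\le h\le m-2$ and $s=m-h$. Then $\C_{(q,n,q^h+1,1)}$ has dimension
$$n-s\,\chi(s\mid m)+m\sum_{r=1}^{\lfloor m/s\rfloor}\frac{(-1)^r}{r}\sum_{i=0}^{\min\{r,\,m-rs\}}\binom ri\binom{m-rs-i+r-1}{r-1}(q-2)^iq^{m-rs-i}.$$
\end{corollary}

\begin{proof}
For $c=q^h$, we have $c<c^{(j)}<Q-c$ when $1\le j<m-h$, and $c^{(m-h)}=0$. So $s$ agrees with the integer $s$ of Theorem \ref{thm-antins}, and $\eta=1$. The only nonzero digit of $c$ is $d_s(c)=1$. Hence
$$(1-z)\Delta(z)=1-qz+z^s\big(1+(q-2)z\big).$$
Apply \eqref{eq-short} with $e=s$, and use $P_m((1-z)\Delta)=P_m(\Delta)+1$.
\end{proof}

For $m=2h\ge4$, this gives $n-2m(q^h-q^{h-1})$, in agreement with \cite{LDL}.

Reversible primitive BCH codes, whose defining sets are symmetric about $0$, have been studied as a separate family \cite{LiDingLi,LiDingLiu}. The next result shows that their dimensions and those of the antiprimitive codes determine each other.

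\begin{corollary}\label{cor-rel}
With $\delta$ and $s$ as in Theorem \ref{thm-antins},
$$\dim(\C_{(q,q^m+1,\delta,1)})=\dim(\C_{(q,q^m-1,2\delta-2,2-\delta)})+3-2s\,\chi(s\mid m).$$
\end{corollary}

\begin{proof}
The primitive code has defining set $[2-\delta,\delta-2]$ modulo $Q-1$. Its complement is the set $U=[\delta-1,Q-\delta]$ used in the proof of Theorem \ref{thm-antins}. So the primitive code has dimension $W_U(1)$, while the antiprimitive code has dimension $\widetilde W_U+1$. By Proposition \ref{prop-sym},
$$W_U(1)-\widetilde W_U=2P_m(A^-_{c,c})=2s\,\chi(s\mid m)-2.\qedhere$$
\end{proof}

\subsection{Antiprimitive BCH codes with arbitrary $b$ and $\delta$}

For $0\le a<n$, put $\|a\|=\min\{a,n-a\}$. The values of $\|\cdot\|$ at consecutive residues differ by at most $1$, so $\{\|a\|:a\in I\}$ is an interval. In this subsection, we denote it by $[\alpha,\beta]$, where $0\le\alpha\le\beta\le\lfloor n/2\rfloor$. Then
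$$I\cup(-I)=\{a\in\Z_n:\alpha\le\|a\|\le\beta\}.$$

When $\alpha\ge2$, put $u=\alpha-1$ and $v=\beta$. For $c\in\{u,v\}$, let $s(c)$ be the least $j\ge1$ such that $c^{(j)}\in\{0\}\cup[u,v]\cup[Q-v,Q-u]$. Define
\begin{align*}
F^+_{y,c}&=\sum_{j=1}^{s(c)}z^j\Big(2d_j(c)+\kappa_y(c^{(j)})-q\,\kappa_u(c^{(j-1)})\Big),\\
F^-_{y,c}&=\sum_{j=1}^{s(c)}z^j\,\chi\big(y<c^{(j)}<Q-y\big),
\end{align*}
and
$$\Delta^\pm=\begin{cases}
(1-F^\pm_{u-1,u})(1+F^\pm_{v,v})+F^\pm_{u-1,v}F^\pm_{v,u},&\text{if }\beta<\lfloor n/2\rfloor;\\[2pt]
1-F^\pm_{u-1,u},&\text{if }\beta=\lfloor n/2\rfloor.
\end{cases}$$

\begin{theorem}\label{thm-anti}
Let $n=q^m+1$. For every $b$ and every $\delta$ with $2\le\delta\le n$,
$$\dim(\C_{(q,n,\delta,b)})=\begin{cases}
n-1,&\text{if }\beta=0;\\
\dim(\C_{(q,n,\beta+1,1)})-\chi(\alpha=0),&\text{if }\alpha\le1\le\beta;\\
P_m(\Delta^+)-P_m(\Delta^-)+1,&\text{if }\alpha\ge2.
\end{cases}$$
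\end{theorem}

\begin{proof}
The first two cases follow from \eqref{eq-dim}, because the code depends only on $I\cup(-I)$ and $\{0\}$ is a cyclotomic coset.

Let $\alpha\ge2$. Then $0\notin I$, and the set $U$ of Theorem \ref{thm-general} satisfies
$$X\setminus U=[u,v-1]\cup[Q-v,Q-u-1].$$
The inner points are the elements of $X$ outside $\{0\}\cup[u,v]\cup[Q-v,Q-u]$. Take $y_0=u$.

If $\beta<\lfloor n/2\rfloor$, then $1\le u<v<Q/2$. Hence $B'=\{u,v\}$, with $(u^*,\varepsilon_u)=(u-1,1)$ and $(v^*,\varepsilon_v)=(v,-1)$. If $\beta=\lfloor n/2\rfloor$, then $X\setminus U=[u,Q-u-1]$. Hence $B'=\{u\}$, with $(u^*,\varepsilon_u)=(u-1,1)$. In both cases $\det A^\pm=\Delta^\pm$, and Theorem \ref{thm-general} gives the result.
\end{proof}

\section{Conclusions and remarks}

We have determined the dimension of every BCH code of each of the three lengths considered in \cite{LDL}, and of every BCH code of length $(q^m-1)/\lambda$ with $\lambda\mid q-1$. The polynomials in Theorems \ref{thm-prim}, \ref{thm-antins} and \ref{thm-anti} have degree at most $2m$, so by \eqref{eq-newton} each dimension costs $O(m^2)$ integer operations. Theorem \ref{thm-proj} needs the same number of operations in $\Z[t]/(t^\lambda-1)$.

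For fixed $b$, the codes $\C_{(q,n,\delta,b)}$ are nested, so two of them coincide exactly when their dimensions agree. The Bose distance, which is the largest designed distance giving the same code, can therefore be found by bisection with $O(\log n)$ uses of these formulas.

Theorem \ref{thm-general} applies formally to every length coprime to $q$, but it is efficient only when the cofactor $N$ is small. It would be interesting to find determinants of bounded order for lengths with a large cofactor, such as $(q^m-1)/(q^r-1)$ with $r\mid m$ and $r$ large. Our method gives no new information on the true minimum distances, which remain open in general.

\end{document}
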